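\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmcite}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}

\title[Yang--Mills--Higgs fields in domains]{Global existence for Yang--Mills--Higgs fields in $3$-d domains with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Yang--Mills--Higgs equations with Neumann (``bag'') boundary conditions have global solutions for arbitrarily large $H^2\times H^1$ data, in every smooth bounded domain of $\R^3$. This extends the theorem of Eardley and Moncrief to domains, without any convexity assumption. The argument combines a space-time estimate for cubic null forms with a reflection across the boundary, carried out at the scale where its curvature is a perturbation.
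\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outer unit normal $\nu$. We fix a compact Lie group $G$, an invariant inner product on its Lie algebra $\g$, an orthogonal representation $W$ of $G$ (possibly $W=\{0\}$), and a $G$-invariant polynomial $V\geq 0$ on $W$ of degree at most four. The unknowns are a $\g$-valued vector field $A$ and a $W$-valued function $\phi$ on $\R_t\times\Omega$. We write $\nabla_A$, $\dv_A$, $\curl_A$ for the operators built from $D_j=\partial_j+A_j$, and we put
$$
E=\partial_tA,\qquad B=\curl A+\tfrac12[A\times A],\qquad \pi=\partial_t\phi,\qquad P=\nabla_A\phi .
$$
Here $[X\times Y]_i=\epsilon_{ijk}[X_j,Y_k]$, and we shall also use $[X\cdot Y]=[X_j,Y_j]$. For $\phi,\phi'\in W$, define $\phi\wedge\phi'\in\g$ by $\langle\phi\wedge\phi',X\rangle=\langle X\phi,\phi'\rangle$ for all $X\in\g$. In the temporal gauge, the Yang--Mills--Higgs system with its natural boundary conditions is
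\begin{equation}\label{eq.YMH}
\begin{gathered}
\partial_tE+\curl_AB+\phi\wedge P=0,\qquad \partial_t\pi-\dv_AP+V'(\phi)=0,\\
\dv_AE+\phi\wedge\pi=0\qquad\text{in }\R_t\times\Omega,\\
\nu\cdot E=0,\qquad \nu\times B=0,\qquad \nu\cdot P=0\qquad\text{on }\R_t\times\partial\Omega .
\end{gathered}
\end{equation}
The second line is the Gauss constraint. The third line is the Neumann condition; for the gauge field it is the boundary condition of the bag model \cite{Bag}. With $\Psi=(E,B,\pi,P)$, the conserved energy is
$$
\mathcal E=\int_\Omega\bigl(|\Psi|^2+2V(\phi)\bigr)\,dx .
$$

When $\Omega=\R^3$, local solutions go back to Segal \cite{Se}, and Eardley and Moncrief \cite{EM} proved that they are global. Klainerman and Machedon \cite{KM94,KM95} later reached finite energy data for the Maxwell--Klein--Gordon and Yang--Mills equations, and Chru\'sciel and Shatah \cite{CS} treated Yang--Mills fields on curved space-times without boundary. These proofs use either a representation formula on light cones or the bilinear estimates of \cite{KM93}. Multiply reflected and gliding rays stand in the way of both. In a general domain, Strichartz estimates are known in a restricted range \cite{BSS} and some of them fail \cite{Iv}, while the null form estimates of \cite{SS00} concern the exterior of a convex obstacle. For Yang--Mills fields in a bag, \'Sniatycki and Schwarz \cite{SnS,SchS} constructed solutions locally in time. To our knowledge, global existence for large data in a general domain has remained open, even for $G=U(1)$ with a charged scalar field.

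Let $\X$ be the space of $(A,E,\phi,\pi)\in (H^2\times H^1\times H^2\times H^1)(\Omega)$ such that
$$
\nu\cdot A=\nu\cdot E=0,\qquad \nu\times\curl A=0,\qquad \partial_\nu\phi=0\qquad\text{on }\partial\Omega .
$$
The condition $\nu\cdot A=0$ normalizes the gauge. When it holds, $[A\times A]$ is normal to the boundary, so the other conditions are exactly those of \eqref{eq.YMH}. We prove the following.

\begin{thm}\label{th.1}
For all initial data in $\X$ which satisfy the Gauss constraint, the system \eqref{eq.YMH} has a unique solution with
$$
(A,\partial_tA,\phi,\partial_t\phi)\in C^0(\R_t;\X).
$$
If moreover $V(\phi)\geq c|\phi|^2-c^{-1}$ for some $c>0$ (which is automatic if $W=\{0\}$), then $\|\nabla_A\Psi(t)\|_{L^2(\Omega)}\leq e^{C(1+t^2)}$, where $C$ depends on the data.
\end{thm}

\begin{rem}
The theorem covers the pure Yang--Mills equations for every compact group, the Maxwell--Klein--Gordon system and the abelian Higgs model. It does not cover data of merely finite energy, nor the perfect conductor condition $\nu\times E=0$, for which the reflection used below is not a symmetry.
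\end{rem}

\begin{rem}
Our argument has two points in common with the work of Burq and Planchon \cite{BP} on the quintic wave equation with Neumann conditions, which followed \cite{BLP}. They removed convexity assumptions by two observations. First, the general quadratic estimate one would like to have is false, but the argument only involves a null form, and this null form can be controlled. Second, at scale $\ell$ the boundary is within $O(\ell^2)$ of its tangent plane, so that its effect can be estimated whatever its sign. Both observations have analogues here. Where they bound the null form $Q_0$ on the boundary, we prove a bound for a cubic null form in small space-time regions which may meet the boundary (Proposition \ref{prop.loc}).
\end{rem}

\begin{rem}
Several ingredients are borrowed. The reflection in normal coordinates is used as in \cite{SS07,BSS}, and the choice of a time step depending on the frequency as in \cite{BC,Ta}. Bounding the increment of a Sobolev norm over one step is an idea of Bourgain \cite{Bo}, and the way we tolerate a logarithmic loss is that of Brezis and Gallou\"et \cite{BG}. Besides standard elliptic theory, the only substantial result we quote without proof is Uhlenbeck's gauge theorem.
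\end{rem}

Dots denote time derivatives, $D\Psi=(\partial_t\Psi,\nabla_A\Psi)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. On the time interval under consideration, $M$ is an upper bound for $\mathcal E+\|\phi(t)\|_2$. Since $\|\dot\phi\|_2^2\leq\mathcal E$, it is finite on bounded intervals, and it can be chosen uniform in time under the additional assumption of Theorem \ref{th.1}. The constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $\Omega$, $G$, $W$, $V$ and $M$.

\section{Local existence}

The local theory is a semigroup argument, in the spirit of \cite{Se,EM,SnS}. We give it in the Appendix.

\begin{prop}\label{prop.local}
For all data in $\X$ satisfying the Gauss constraint, \eqref{eq.YMH} has a unique maximal solution in $C^0([0,T^*);\X)$. It satisfies $\Psi\in C^0([0,T^*);H^1)\cap C^1([0,T^*);L^2)$, and its energy is constant. If $T^*<\infty$, its norm in $\X$ is unbounded on $[0,T^*)$.
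\end{prop}

The definitions of $B$ and $P$ imply
\begin{equation}\label{eq.bianchi}
\dot B=\curl_AE,\qquad \dv_AB=0,\qquad \dot P=\nabla_A\pi+E\phi,\qquad \curl_AP=B\phi .
\end{equation}
We measure the solution by the gauge invariant quantity
$$
\lambda(t)=1+\|D\Psi(t)\|_2 .
$$
Kato's inequality $|\nabla|u||\leq|\nabla_Au|$ allows us to apply the Sobolev, Gagliardo--Nirenberg and trace inequalities to $|\phi|$ and $|\Psi|$. This gives
\begin{equation}\label{eq.sob}
\begin{gathered}
\|\phi\|_6+\|V'(\phi)\|_2\lesssim1,\qquad \|\Psi\|_6\lesssim\lambda,\qquad \|\Psi\|_4\lesssim\lambda^{3/4},\\
\|\Psi\|_3+\|\phi\|_\infty+\|\Psi\|_{L^2(\partial\Omega)}\lesssim\lambda^{1/2}.
\end{gathered}
\end{equation}

\begin{cor}\label{cor.cont}
If $T^*<\infty$, then $\lambda$ is unbounded on $[0,T^*)$.
\end{cor}

\begin{proof}
Suppose that $\lambda$ is bounded. In this proof, constants may depend on the solution. Since $\dot A=E$, the field $A$ is bounded in $L^6$. From $\|\nabla\Psi\|_2\leq\|\nabla_A\Psi\|_2+C\|A\|_6\|\Psi\|_3$ we see that $\Psi$ is bounded in $H^1$, and hence so is $A$. By \eqref{eq.sob}, $\phi$ is bounded in $L^\infty$. The identity $\nabla\phi=P-A\phi$ then bounds $\phi$ first in $W^{1,6}$, and next in $H^2$.

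It remains to bound $A$ in $H^2$. Elliptic regularity (see the Appendix) gives
$$
\|A\|_{H^2}\leq C\bigl(\|\curl A\|_{H^1}+\|\dv A\|_{H^1}+\|A\|_2\bigr).
$$
We have $\|\curl A\|_{H^1}\leq\|B\|_{H^1}+C\|A\|_6\|A\|_{W^{1,3}}\leq C+C\|A\|_{H^2}^{1/2}$. The Gauss constraint reads $\partial_t\dv A=-[A\cdot E]-\phi\wedge\pi$, and the right hand side has $H^1$ norm at most $C+C\|A\|_{H^2}$. By Gronwall's lemma $A$ is bounded in $H^2$, which contradicts Proposition \ref{prop.local}.
\end{proof}

\section{Global existence}

We first outline the argument. Up to a lower order correction, the derivative of $\lambda^2$ is the integral of a cubic expression $Q_A(\Psi)$. H\"older's inequality bounds this integral by $\lambda^{5/2}$, which only controls $\lambda$ during a time $\ell=\lambda^{-1/2}$. To continue, we need the integral of $Q_A(\Psi)$ over such a time step to be about $\lambda^{3/2}$ rather than $\lambda^2$.

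Think of $\lambda$ as the frequency of the solution. On a space-time ball of radius $\ell$, the boundary departs from its tangent plane by $\ell^2$, that is, by one wavelength. In a suitable gauge the connection is a perturbation of the same strength. On each such ball, $\Psi$ is therefore close to a free wave, or to the restriction of one. Now $Q_A$ is a null form: three free waves are resonant only when they are parallel, and then its symbol vanishes. This yields the missing factor $\lambda^{-1/2}$, up to a logarithm.

\subsection{The null form estimate}

For $\g$-valued vector fields, let $\{X,Y,Z\}=\epsilon_{ijk}\langle[X_i,Y_j],Z_k\rangle$. This expression is symmetric in $X,Y,Z$, because the inner product is invariant. We set
$$
Q_A(\Psi)=\{E,E,\curl_AE\}+2\langle E\pi,\nabla_A\pi\rangle ,
$$
where $\langle E\pi,P\rangle$ stands for $\sum_j\langle E_j\pi,P_j\rangle$.

\subsubsection{The energy identity}
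We differentiate the equations in time only, since this preserves the boundary conditions.

\begin{prop}\label{prop.energy}
If $C_0$ is large enough, depending on $M$, the function
$$
\mathcal H(t)=C_0+\|\dot\Psi\|_2^2+\int_\Omega\bigl(\{E,E,B\}+2\langle E\pi,P\rangle\bigr)dx
$$
is of class $C^1$ and satisfies
\begin{equation}\label{eq.H}
\mathcal H\sim\lambda^2,\qquad \dot{\mathcal H}=3\int_\Omega Q_A(\Psi)\,dx+O(\lambda^2),\qquad \int_\Omega|Q_A(\Psi)|\,dx\lesssim\lambda^{5/2}.
\end{equation}
\end{prop}

\begin{proof}
We need the following covariant form of Gaffney's inequality; see also \cite{CG}.

\begin{lem}\label{lem.gaffney}
Let $X$ be an $H^1$ vector field with values in $\g$ or $W$, which is either tangent or normal to $\partial\Omega$. Then
$$
\|\nabla_AX\|_2^2\leq\|\curl_AX\|_2^2+\|\dv_AX\|_2^2+C\int_\Omega|B||X|^2+C\int_{\partial\Omega}|X|^2 .
$$
\end{lem}

\begin{proof}
By density we may take $X$ smooth. We have the pointwise identity
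\begin{multline*}
|\nabla_AX|^2-|\curl_AX|^2-|\dv_AX|^2\\
=\partial_j\bigl(\langle X_k,D_kX_j\rangle-\langle X_j,D_kX_k\rangle\bigr)-\langle X_k,[D_j,D_k]X_j\rangle ,
\end{multline*}
whose last term is $O(|B||X|^2)$. After integration, the part of the boundary term which contains $A$ is $2\langle X_k,A_k(\nu\cdot X)\rangle$. It vanishes if $X$ is tangent. It also vanishes if $X$ is normal, since $\g$ acts by skew-symmetric maps. The remaining part equals $-\langle X_k,X_j\rangle\partial_k\nu_j$ in the first case and $-|X|^2\dv\nu$ in the second.
\end{proof}

We apply the lemma to $E$, $B$ and $P$. By \eqref{eq.YMH}, \eqref{eq.bianchi} and \eqref{eq.sob}, their covariant curls and divergences, as well as $\nabla_A\pi$, have $L^2$ norm $O(\|\dot\Psi\|_2+\lambda^{1/2})$. Hence $\lambda^2\lesssim\|\dot\Psi\|_2^2+\lambda^{3/2}$, and $\lambda^2\sim1+\|\dot\Psi\|_2^2$. The cubic part of $\mathcal H$ is $O(\|\Psi\|_3^3)=O(\lambda^{3/2})$, so the first assertion in \eqref{eq.H} holds for large $C_0$. The third one follows from $\|\Psi\|_4^2\lesssim\lambda^{3/2}$.

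The differentiated system is
\begin{align*}
\ddot E+\curl_A\dot B+\phi\wedge\dot P&=-[E\times B]-\pi\wedge P,\\
\ddot B-\curl_A\dot E&=[E\times E],\\
\ddot\pi-\dv_A\dot P&=E_jP_j-V''(\phi)\pi,\\
\ddot P-\nabla_A\dot\pi-\dot E\phi&=2E\pi .
\end{align*}
The spatial operator on the left is skew-symmetric under the conditions $\nu\times\dot B=0$, $\nu\cdot\dot P=0$. Therefore
\begin{multline*}
\frac12\frac{d}{dt}\|\dot\Psi\|_2^2=\int_\Omega\Bigl(-\{E,B,\dot E\}+\{E,E,\dot B\}\\
-\langle\dot E\pi,P\rangle-\langle E\dot\pi,P\rangle+2\langle E\pi,\dot P\rangle-\langle V''(\phi)\pi,\dot\pi\rangle\Bigr)dx .
\end{multline*}
To justify this, one runs the computation on difference quotients in time. They belong to $C^0H^1\cap C^1L^2$ and satisfy the boundary conditions, and the right hand sides of their equations converge in $C^0L^2$. Adding the derivative of the cubic part of $\mathcal H$, we find
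$$
\dot{\mathcal H}=\int_\Omega\bigl(3\{E,E,\dot B\}+6\langle E\pi,\dot P\rangle-2\langle V''(\phi)\pi,\dot\pi\rangle\bigr)dx .
$$
By \eqref{eq.bianchi}, this differs from $3\int Q_A(\Psi)$ by at most
$$
C\|\phi\|_\infty\|\Psi\|_3^3+C(1+\|\phi\|_6^2)\|\pi\|_6\|\dot\pi\|_2\lesssim\lambda^2. \qedhere
$$
\end{proof}

\subsubsection{A priori estimate for null forms}
Let
$$
\M_A\Psi=\bigl(\dot E+\curl_AB,\ \dot B-\curl_AE,\ \dv_AE,\ \dot\pi-\dv_AP,\ \dot P-\nabla_A\pi\bigr),
$$
and write $\M$ and $Q$ for $\M_A$ and $Q_A$ when $A=0$. In this paragraph we work on the whole of $\R^{1+3}$, and $U=(E,B,\pi,P)$ is an arbitrary collection of fields. No relation between them is assumed.

\begin{prop}\label{prop.flat}
For $U\in H^1(\R^{1+3})$ and $0<\ell\leq1/2$,
$$
\Bigl|\int_{\R^{1+3}}Q(U)\,dx\,dt\Bigr|\lesssim\ell^{-3/2}|\log\ell|^{1/2}\bigl(\|\M U\|_{L^2}+\ell\|\nabla_{t,x}U\|_{L^2}\bigr)^3 .
$$
\end{prop}

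\begin{proof}
For a space-time frequency $\zeta=(\tau,\xi)$, put
$$
\rho=|\tau|+|\xi|,\qquad w=\bigl||\tau|-|\xi|\bigr|+\ell\rho,\qquad f=|\widehat{\M U}|+\ell\rho|\widehat U| .
$$
Our aim is to bound the integral by $\ell^{-3/2}|\log\ell|^{1/2}\|f\|_{L^2}^3$. The identities
\begin{align*}
(\tau^2-|\xi|^2)\widehat E&=\tau(\tau\widehat E+\xi\times\widehat B)-\xi\times(\tau\widehat B-\xi\times\widehat E)-\xi\,(\xi\cdot\widehat E),\\
(\tau^2-|\xi|^2)\widehat\pi&=\tau(\tau\widehat\pi-\xi\cdot\widehat P)+\xi\cdot(\tau\widehat P-\xi\widehat\pi)
\end{align*}
show that
\begin{equation}\label{eq.fourier}
|\widehat E|+|\widehat\pi|\lesssim f/w,\qquad |\xi\cdot\widehat E|\lesssim f .
\end{equation}
Up to a constant factor, $\int Q(U)$ is the integral over $\{\zeta_1+\zeta_2+\zeta_3=0\}$ of
$$
\sigma=\{\widehat E(\zeta_1),\widehat E(\zeta_2),\xi_3\times\widehat E(\zeta_3)\}+2\bigl\langle(\xi_3\cdot\widehat E(\zeta_1))\widehat\pi(\zeta_2),\widehat\pi(\zeta_3)\bigr\rangle ,
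$$
where all products are extended complex multilinearly. An index $j$ on $\rho$, $w$ or $f$ indicates evaluation at $\zeta_j$. The first lemma expresses the null structure.

\begin{lem}\label{lem.null}
Let $\alpha=(w_{\max}/\rho_{\min})^{1/2}$. If $\zeta_1+\zeta_2+\zeta_3=0$, then
$$
|\sigma|\lesssim\rho_{\max}\min(1,\alpha)\,\frac{f_1f_2f_3}{w_1w_2w_3}.
$$
\end{lem}

\begin{proof}
By \eqref{eq.fourier} we may assume that $\alpha$ is small. Then $|\tau_j|\sim|\xi_j|\sim\rho_j$. Since the $\tau_j$ add up to zero, we have $|\tau_a|+|\tau_b|=|\tau_c|$ for some ordering $a,b,c$ of the indices. Thus
$$
\min(|\xi_a|,|\xi_b|)\,\angle(\xi_a,\xi_b)^2\lesssim|\xi_a|+|\xi_b|-|\xi_a+\xi_b|\leq3w_{\max}.
$$
As $-\xi_c=\xi_a+\xi_b$, the three lines $\R\xi_j$ make angles $O(\alpha)$ with each other.

By \eqref{eq.fourier}, the component of $\widehat E(\zeta_j)$ along $\xi_j$ is $O(f_j/\rho_j)=O(\alpha^2f_j/w_j)$. Its component along any of the three lines is therefore $O(\alpha f_j/w_j)$. This bounds the second term of $\sigma$. Likewise, $\xi_3\times\widehat E(\zeta_3)$ is orthogonal to $\xi_3$, so its component along $\xi_1$ is $O(\alpha\rho_3f_3/w_3)$. In a basis of $\g$, the first term of $\sigma$ is a linear combination of determinants of three vectors. Such a determinant vanishes if all three vectors are orthogonal to $\xi_1$, and the bound follows by multilinearity.
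\end{proof}

For dyadic numbers $N$ and $L$, let $S_{N,L}=\{N\leq\rho<2N,\ L\leq w<2L\}$. This set is empty unless $\ell N/2<L<4N$. The next lemma is a known dyadic estimate (see \cite{Sel}), and we include its short proof.

\begin{lem}\label{lem.bil}
Let $g_j\geq0$ be supported in $S_{N_j,L_j}$, with $N_1\leq N_3$. Then
$$
\int_{\zeta_1+\zeta_2+\zeta_3=0}g_1g_2g_3\lesssim N_1\bigl(L_1\min(L_2,N_1)\bigr)^{1/2}\prod_j\|g_j\|_{L^2}.
$$
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to show that for $\zeta=(\tau,\xi)\in S_{N_3,L_3}$ with $\xi\neq0$,
$$
\bigl|S_{N_1,L_1}\cap(\zeta-S_{N_2,L_2})\bigr|\lesssim N_1^2L_1\min(L_2,N_1).
$$
Let $L=\max(L_1,L_2)$, $r_1=|\xi_1|$ and $r_2=|\xi-\xi_1|$. For fixed $\xi_1$, the admissible $\tau_1$ form a set of measure $O(\min(L_1,L_2))$. This set is empty unless
\begin{equation}\label{eq.shell}
r_1\leq2N_1\qquad\text{and}\qquad|\tau\pm r_1\pm r_2|\leq4L
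\end{equation}
for some choice of signs. Since $L_1\lesssim N_1$, we only have to check that \eqref{eq.shell} defines a set of $\xi_1$ of measure $O(N_1^2\min(L,N_1))$. This is clear if $L>N_1/8$, so let $L\leq N_1/8$.

After integration over rotations about $\xi$, the measure $d\xi_1$ becomes a constant times $r_1r_2|\xi|^{-1}dr_1dr_2$ on a region where $|r_1-r_2|\leq|\xi|$. This density is $O(N_1+N_1^2/|\xi|)$. If the two signs in \eqref{eq.shell} agree, the region has area $O(L\min(N_1,|\xi|))$. If they differ, it has area $O(LN_1)$; moreover it is empty unless $N_1\leq|\tau|+|\xi|\leq2|\xi|+4L$, which forces $|\xi|\geq N_1/4$. In both cases the measure is $O(LN_1^2)$.
\end{proof}

We can now sum. Let $c_{N,L}$ be the $L^2$ norm of $f$ on $S_{N,L}$, and let $c_N^2=\sum_Lc_{N,L}^2$. The bound of Lemma \ref{lem.null} is symmetric in the three indices. We may thus assume that $N_1$ is the smallest of the $N_j$, so that $N_2\sim N_3=:N$, and that $L_2\leq L_3$. By the two lemmas,
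$$
\Bigl|\int Q(U)\Bigr|\lesssim\sum_{N_2\sim N_3}c_{N_2}c_{N_3}\sum_{N_1\leq N}\ \sum_{L_1,L_2,L_3}K\,c_{N_1,L_1},
$$
where
$$
K=N\min\Bigl(1,\frac{\max(L_1,L_3)}{N_1}\Bigr)^{1/2}\ \frac{N_1\bigl(L_1\min(L_2,N_1)\bigr)^{1/2}}{L_1L_2L_3}.
$$
We recall that $L_j\gtrsim\ell N_j$, and split the inner sums into three parts.
\begin{itemize}
\item If $N_1\leq\ell N$, we use $K\leq NN_1^{3/2}L_1^{-1/2}L_2^{-1}L_3^{-1}$. Summing in the $L_j$ gives $\ell^{-3/2}(N_1/\ell N)\,c_{N_1}$. The sum in $N_1$ is then $O(\ell^{-3/2}\|f\|_{L^2})$.
\item If $N_1>\ell N$ and $L_1\leq L_3$, we use $K\leq NN_1^{1/2}(L_1L_2L_3)^{-1/2}$. Summing in the $L_j$ gives $\ell^{-3/2}c_{N_1}$. There are $O(|\log\ell|)$ values of $N_1$, so their total contribution is $O(\ell^{-3/2}|\log\ell|^{1/2}\|f\|_{L^2})$.
\item If $N_1>\ell N$ and $L_1>L_3$, we use $K\leq NN_1^{1/2}L_2^{-1/2}L_3^{-1}$. Summing in $L_2$ and $L_3$ gives $\ell^{-3/2}(N_1/N)^{1/2}c_{N_1,L_1}$. For each $N_1$ there are $O(|\log\ell|)$ values of $L_1$, and the sum in $N_1$ is geometric. We again obtain $O(\ell^{-3/2}|\log\ell|^{1/2}\|f\|_{L^2})$.
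\end{itemize}
Since $\sum_{N_2\sim N_3}c_{N_2}c_{N_3}\lesssim\|f\|_{L^2}^2$, Proposition \ref{prop.flat} is proved.
\end{proof}

\subsection{Global existence}
We return to the solution given by Proposition \ref{prop.local}. Fix a nonnegative $\beta\in C_0^\infty(-1,1)$ such that $\sum_{n\in\mathbb Z}\beta(s-n)^3=1$.

\subsubsection{Localizing space-time estimates}
The following proposition is the central estimate of the paper.

\begin{prop}\label{prop.loc}
There exists $\Lambda_0$, depending only on $\Omega,G,W,V,M$, with the following property. Let $\Lambda\geq\Lambda_0$ and $\ell=\Lambda^{-1/2}$. If the solution exists and satisfies $\lambda\leq\Lambda$ on $J=[t_0-10\ell,t_0+10\ell]$, then
$$
\Bigl|\int_J\int_\Omega\beta\Bigl(\frac{t-t_0}{\ell}\Bigr)^3Q_A(\Psi)\,dx\,dt\Bigr|\lesssim\ell\,\Lambda^2(\log\Lambda)^{1/2}.
$$
\end{prop}

To prove it we shall choose a different gauge on each small space-time ball. We use Uhlenbeck's theorem in dimension $4$, with exponent $p=3$, rescaled to an arbitrary radius.

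\begin{thmcite}[Uhlenbeck {\cite[Theorem 2.1]{Uh}}]
There exist $\kappa,C>0$, depending only on $G$, such that the following holds. Let $\mathcal B\subset\R^4$ be a Euclidean ball of radius $R$. Let $\mathbf A\in W^{1,3}(\mathcal B)$ be a connection whose curvature satisfies $\|F\|_{L^2(\mathcal B)}\leq\kappa$. Then some $s\in W^{2,3}(\mathcal B;G)$ transforms $\mathbf A$ into a connection $\widetilde{\mathbf A}$ with
$$
R^{-1}\|\widetilde{\mathbf A}\|_{L^2(\mathcal B)}+\|\nabla\widetilde{\mathbf A}\|_{L^2(\mathcal B)}\leq C\|F\|_{L^2(\mathcal B)} .
$$
\end{thmcite}

\begin{proof}[Proof of Proposition \ref{prop.loc}]
All errors will be expressed through the function
$$
h=\ell|D\Psi|+\ell^{-1}|\Psi|+|V'(\phi)| .
$$
The equations give $\M_A\Psi=(-\phi\wedge P,\,0,\,-\phi\wedge\pi,\,-V'(\phi),\,E\phi)$, and $\|\phi\|_\infty\lesssim\ell^{-1}$ by \eqref{eq.sob}. Using \eqref{eq.sob} once more, we obtain
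\begin{equation}\label{eq.h}
|\M_A\Psi|\lesssim h,\qquad \|h\|_{L^2(J\times\Omega)}^2\lesssim\ell^{-1},\qquad \|\Psi\|_{L^4(J\times\Omega)}^4\lesssim\ell^{-5}.
\end{equation}

Take a maximal $\ell/2$-separated family of points $x_j\in\overline\Omega$. Choose functions $\chi_j\geq0$ supported in $\{|x-x_j|<\ell\}$, with $|\nabla\chi_j|\lesssim\ell^{-1}$ and $\sum_j\chi_j^3=1$ on $\overline\Omega$. Let
$$
\psi_j=\beta\Bigl(\frac{t-t_0}\ell\Bigr)\chi_j(x),\qquad I_j=\int_J\int_\Omega\psi_j^3\,Q_A(\Psi)\,dx\,dt .
$$
The sets $\mathcal U_j=J\times\{x\in\Omega:|x-x_j|<20\ell\}$ have bounded overlap. Hence, by \eqref{eq.h}, the numbers $a_j=\|\Psi\|^2_{L^4(\mathcal U_j)}$ and $b_j=\|h\|_{L^2(\mathcal U_j)}$ satisfy
$$
\sum_ja_j^2\lesssim\ell^{-5},\qquad\sum_jb_j^2\lesssim\ell^{-1}.
$$
We claim that
\begin{equation}\label{eq.claim}
|I_j|\lesssim\ell^{-3/2}|\log\ell|^{1/2}b_j^3+a_jb_j .
\end{equation}
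Summing \eqref{eq.claim} gives $\sum|I_j|\lesssim\ell^{-3}|\log\ell|^{1/2}$, which is the desired bound because $\ell^{-3}=\ell\Lambda^2$. We prove \eqref{eq.claim} in three steps.

\smallskip
\emph{Step 1: flattening and reflection.} If $\operatorname{dist}(x_j,\partial\Omega)\geq3\ell$, we put $y=x-x_j$ and $r=\ell$, and we leave the fields as they are. Otherwise we put $r=5\ell$. After a rigid motion, the boundary point closest to $x_j$ is the origin and $\nu(0)=-e_3$. Near this point the boundary is a graph $x_3=\varphi(x')$ with $\varphi(x')=O(|x'|^2)$. We use the normal coordinates
$$
\Phi(y)=(y',\varphi(y'))-y_3\,\nu(y',\varphi(y')),\qquad y_3\geq0,\quad|y|\leq2r .
$$
For $\Lambda_0$ large, $\Phi$ is a diffeomorphism onto its image, with $\Phi'=I+O(\ell)$ and $\Phi''=O(1)$.

Pull back $A$, $E$, $P$ as $1$-forms, $B$ as a $2$-form and $\pi$ as a function. Call the resulting fields $A^*$ and $\Psi^*$. Then $(E^*,B^*)$ is the curvature of the space-time connection $\mathbf A=(0,A^*)$. The components of $\Psi^*$ are obtained from those of $\Psi$ by a matrix $I+O(\ell)$ with bounded derivatives. Hence each covariant derivative of $\Psi^*$ differs from the corresponding derivative of $\Psi$, at the corresponding point, by $O(\ell|D\Psi|+|\Psi|)=O(h)$. With the operators on the left computed in the flat coordinates $y$, it follows from \eqref{eq.h} that
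\begin{equation}\label{eq.star}
|\Psi^*|\sim|\Psi|,\qquad\ell|D\Psi^*|+|\M_{A^*}\Psi^*|\lesssim h .
\end{equation}
The Jacobian of $\Phi$ is $1+O(\ell)$, so we also have
$$
I_j=\int_{y_3>0}\psi_j^3\,Q_{A^*}(\Psi^*)\,dy\,dt+O(a_jb_j).
$$

Here is where the Neumann condition enters. On $\{y_3=0\}$ the vector $\partial_3\Phi$ is normal to $\partial\Omega$, so the boundary conditions become
$$
A_3^*=E_3^*=P_3^*=B_1^*=B_2^*=0 .
$$
We extend these five components to $y_3<0$ as odd functions. We extend the other components, as well as $\psi_j$ and $h$, as even functions. No jump is created. Thus, on the ball $\mathcal B\subset\R^4$ of center $(t_0,0)$ and radius $2r$, we have $\mathbf A\in W^{1,6}(\mathcal B)$ and $\Psi^*\in H^1(\mathcal B)$. The extension is the pull-back by the Euclidean reflection in $\{y_3=0\}$. Therefore $(E^*,B^*)$ is still the curvature of $\mathbf A$, the bounds \eqref{eq.star} hold on $\mathcal B$, and $Q_{A^*}(\Psi^*)$ is even.

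In both cases, we are reduced to estimating $\int_{\mathcal B}\psi_j^3Q_{A^*}(\Psi^*)$. The function $\psi_j$ is Lipschitz with constant $O(\ell^{-1})$, and it is supported in the cylinder $\mathcal C=\{|t-t_0|<r,\ |y|<r\}\subset\mathcal B$.

\smallskip
\emph{Step 2: choice of gauge.} The curvature $F=(E^*,B^*)$ satisfies
$$
\|F\|_{L^2(\mathcal B)}^2\lesssim\ell\,\mathcal E,\qquad\|F\|_{L^2(\mathcal B)}\lesssim\ell\,b_j .
$$
By the first inequality, Theorem A applies if $\Lambda_0$ is large. It provides $s$ and $\widetilde{\mathbf A}$. The transformed field $\widetilde\Psi=s\cdot\Psi^*$ belongs to $H^1(\mathcal B)$, since $s\in W^{1,12}$ and $\Psi^*\in L^4$. Gauge covariance means that
\begin{equation}\label{eq.cov}
\partial_\mu\widetilde\Psi=s\cdot D_\mu\Psi^*-\widetilde{\mathbf A}_\mu\widetilde\Psi,\qquad\mu=0,1,2,3 .
\end{equation}
We apply Sobolev's inequality on each time slice of $\mathcal C$. Together with Theorem A and the second inequality above, it gives $\|\widetilde{\mathbf A}\|_{L^2_tL^6_y(\mathcal C)}\lesssim\ell\,b_j$. On the other hand $|\widetilde\Psi|=|\Psi^*|$, so \eqref{eq.sob} gives $\|\widetilde\Psi\|_{L^\infty_tL^3_y(\mathcal C)}\lesssim\ell^{-1}$. Consequently the function $\tilde h=h+|\widetilde{\mathbf A}||\widetilde\Psi|$ satisfies
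\begin{equation}\label{eq.htilde}
\|\tilde h\|_{L^2(\mathcal C)}\lesssim b_j .
\end{equation}

\smallskip
\emph{Step 3: the flat estimate.} Let $U=\psi_j\widetilde\Psi$, extended by zero to an element of $H^1(\R^{1+3})$. From \eqref{eq.star}, \eqref{eq.cov} and the invariance of $Q$ under $G$, we get
$$
|\M U|+\ell|\nabla_{t,y}U|\lesssim\tilde h\,1_{\mathcal C},\qquad
\bigl|\psi_j^3Q_{A^*}(\Psi^*)-Q(U)\bigr|\lesssim|\Psi^*|^2\,\tilde h\,1_{\mathcal C}.
$$
By \eqref{eq.htilde}, the last expression has integral $O(a_jb_j)$. By \eqref{eq.htilde} and Proposition \ref{prop.flat}, $|\int Q(U)|\lesssim\ell^{-3/2}|\log\ell|^{1/2}b_j^3$. This proves \eqref{eq.claim}.
\end{proof}

\subsubsection{Global existence}
We now prove Theorem \ref{th.1}. By time reversal it is enough to consider $t\geq0$. Suppose that $M$ is finite on $[0,T^*)$, which is the case if $T^*<\infty$. Fix $k_0\geq1$ with $2^{k_0}>\mathcal H(0)$. For $k\geq k_0$, let $t_k$ be the first time at which $\mathcal H=2^k$, if there is one. We shall show that
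\begin{equation}\label{eq.doubling}
t_{k+1}-t_k\gtrsim k^{-1/2}
\end{equation}
whenever $t_{k+1}$ exists.

On $[t_k,t_{k+1}]$ we have $\lambda\leq C_12^{k/2}$, by \eqref{eq.H}. Let $\Lambda=K2^{k/2}$ and $\ell=\Lambda^{-1/2}$, where $K\geq\max(C_1,\Lambda_0)$ is to be chosen. Let $\Theta(t)$ be the sum of $\beta(t/\ell-n)^3$ over the integers $n$ such that
$$
[(n-10)\ell,(n+10)\ell]\subset[t_k,t_{k+1}] .
$$
There are at most $(t_{k+1}-t_k)/\ell$ such integers. We have $0\leq\Theta\leq1$, and $\Theta=1$ on $[t_k,t_{k+1}]$ except within $11\ell$ of the endpoints. We integrate the formula for $\dot{\mathcal H}$ over $[t_k,t_{k+1}]$. To the integral of $\Theta\,Q_A(\Psi)$ we apply Proposition \ref{prop.loc}, and to that of $(1-\Theta)Q_A(\Psi)$ the last bound in \eqref{eq.H}. The result is
$$
2^k\leq C(t_{k+1}-t_k)\,\Lambda^2(\log\Lambda)^{1/2}+C\ell\,2^{5k/4},
$$
with $C$ independent of $K$ and $k$. The last term equals $CK^{-1/2}2^k$. We fix $K$ so large that $CK^{-1/2}\leq1/2$, and \eqref{eq.doubling} follows.

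Summing \eqref{eq.doubling}, we obtain $t_k\geq c(\sqrt k-\sqrt{k_0})$ with $c>0$. Hence
$$
\lambda(t)^2\lesssim\mathcal H(t)\leq e^{C(1+t^2)}\qquad\text{on }[0,T^*).
$$
If $T^*$ were finite, this would contradict Corollary \ref{cor.cont}. Thus $T^*=\infty$. Under the additional assumption on $V$, the bound $M$ is uniform in time, so the same inequality holds for all $t\geq0$. The proof of Theorem \ref{th.1} is complete. \qed

\section*{Appendix}

We prove Proposition \ref{prop.local}. Consider the spaces of $\g$-valued vector fields
$$
Y_1=\{X\in H^1:\nu\cdot X=0\},\qquad Y_2=\{X\in H^2:\nu\cdot X=0,\ \nu\times\curl X=0\}.
$$
The Hodge Laplacian $\mathcal L=\curl\curl-\nabla\dv$ is self-adjoint and nonnegative on $L^2$, with domain $Y_2$ and form domain $Y_1$. In particular $\|X\|_{H^2}\lesssim\|\mathcal LX\|_2+\|X\|_2$ on $Y_2$; see \cite[Chapter 5, \S9]{Tay}.

For a function $g$ with mean $\bar g$, let $\mathcal Rg=\nabla u$, where $\Delta u=g-\bar g$ and $\partial_\nu u=0$. The operator $\mathcal R$ maps $L^2$ to $Y_1$ and $H^1$ to $Y_2$. The Leray projector is given on $Y_1$ by $\Pi=1-\mathcal R\dv$. It preserves $Y_1$ and $Y_2$, and $\Pi\mathcal L=\mathcal L\Pi=\curl\curl$ on $Y_2$.

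We regard $(A,E,\phi,\pi)$ as independent unknowns, with $B$ and $P$ defined in terms of $A$ and $\phi$, and we solve
\begin{equation}\label{eq.semi}\tag{A.1}
\begin{aligned}
\dot A&=\Pi E-\mathcal R\bigl([A\cdot E]+\phi\wedge\pi\bigr),\\
\dot E&=-\mathcal L\Pi A-\bigl(\tfrac12\curl[A\times A]+[A\times B]+\phi\wedge P\bigr),\\
\dot\phi&=\pi,\\
\dot\pi&=\Delta\phi+\bigl(\dv(A\phi)+A_jP_j-V'(\phi)\bigr).
\end{aligned}
\end{equation}
The linear part generates a strongly continuous group on $\X$. Indeed, it is a wave group on $(\Pi A,\Pi E)$ and on $(\phi,\pi)$, and it leaves the gradient parts of $A$ and $E$ fixed.

The nonlinear part is a continuous polynomial map from $\X$ to itself. The Sobolev regularity follows from the inclusions $H^2\cdot H^2\subset H^2$ and $H^2\cdot H^1\subset H^1$, and the first component lies in $Y_2$ thanks to $\mathcal R$. We only have to check that the bracket in the second line is tangent to $\partial\Omega$. The field $[A\times A]$ is normal, so its curl is tangent. The field $B$ is normal, so $[A\times B]$ is tangent. Finally $\nu\cdot P=0$.

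The contraction principle now gives a unique maximal solution of \eqref{eq.semi} in $C^0([0,T^*);\X)$, whose norm is unbounded if $T^*<\infty$.

Let $\mathcal G=\dv_AE+\phi\wedge\pi$. The first line of \eqref{eq.semi} says that $\dot A=E-\mathcal R\mathcal G$. The second and fourth lines are the two evolution equations of \eqref{eq.YMH}. We have $\dv_A\curl_AB=[B\cdot B]=0$ and $P_j\wedge P_j=\pi\wedge\pi=0$. The invariance of $V$ gives $\phi\wedge V'(\phi)=0$. Hence, in the sense of distributions,
$$
\dot{\mathcal G}=[\dot A\cdot E]=-[\mathcal R\mathcal G\cdot E],
$$
where we used $[E\cdot E]=0$. It follows that
$$
\|\dot{\mathcal G}\|_2\lesssim\|\mathcal R\mathcal G\|_6\|E\|_3\lesssim\|E\|_{H^1}\|\mathcal G\|_2 .
$$
Since $\mathcal G(0)=0$, Gronwall's lemma gives $\mathcal G=0$. Then $\dot A=E$, and we have solved \eqref{eq.YMH}. Conversely, any solution of \eqref{eq.YMH} which is continuous with values in $\X$ solves \eqref{eq.semi}, whence uniqueness.

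By \eqref{eq.YMH} and \eqref{eq.bianchi}, $\Psi\in C^0H^1\cap C^1L^2$. This regularity justifies the integration by parts which proves the conservation of energy, and the boundary terms vanish because $\nu\times B=0$ and $\nu\cdot P=0$. \qed

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999).

\bibitem{BSS} M. D. Blair, H. F. Smith and C. D. Sogge, \emph{Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{Bo} J. Bourgain, \emph{On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Internat. Math. Res. Notices (1996).

\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980).

\bibitem{BLP} N. Burq, G. Lebeau and F. Planchon, \emph{Global existence for energy critical waves in 3-D domains}, J. Amer. Math. Soc. 21 (2008).

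\bibitem{BP} N. Burq and F. Planchon, \emph{Global existence for energy critical waves in 3-d domains: Neumann boundary conditions}, Amer. J. Math. 131 (2009); arXiv:0711.0275.

\bibitem{CG} N. Charalambous and L. Gross, \emph{The Yang--Mills heat semigroup on three-manifolds with boundary}, Comm. Math. Phys. 317 (2013).

\bibitem{Bag} A. Chodos, R. L. Jaffe, K. Johnson, C. B. Thorn and V. F. Weisskopf, \emph{New extended model of hadrons}, Phys. Rev. D 9 (1974).

\bibitem{CS} P. T. Chru\'sciel and J. Shatah, \emph{Global existence of solutions of the Yang--Mills equations on globally hyperbolic four dimensional Lorentzian manifolds}, Asian J. Math. 1 (1997).

\bibitem{EM} D. M. Eardley and V. Moncrief, \emph{The global existence of Yang--Mills--Higgs fields in 4-dimensional Minkowski space, I and II}, Comm. Math. Phys. 83 (1982).

\bibitem{Iv} O. Ivanovici, \emph{Counterexamples to the Strichartz inequalities for the wave equation in general domains with boundary}, J. Eur. Math. Soc. 14 (2012).

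\bibitem{KM93} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993).

\bibitem{KM94} S. Klainerman and M. Machedon, \emph{On the Maxwell--Klein--Gordon equation with finite energy}, Duke Math. J. 74 (1994).

\bibitem{KM95} S. Klainerman and M. Machedon, \emph{Finite energy solutions of the Yang--Mills equations in $\R^{3+1}$}, Ann. of Math. 142 (1995).

\bibitem{SchS} G. Schwarz and J. \'Sniatycki, \emph{Yang--Mills and Dirac fields in a bag, existence and uniqueness theorems}, Comm. Math. Phys. 168 (1995).

\bibitem{Se} I. Segal, \emph{The Cauchy problem for the Yang--Mills equations}, J. Funct. Anal. 33 (1979).

\bibitem{Sel} S. Selberg, \emph{Anisotropic bilinear $L^2$ estimates related to the 3D wave equation}, Int. Math. Res. Not. (2008).

\bibitem{SS00} H. F. Smith and C. D. Sogge, \emph{Null form estimates for $(1/2,1/2)$ symbols and local existence for a quasilinear Dirichlet-wave equation}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

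\bibitem{SS07} H. F. Smith and C. D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. 198 (2007).

\bibitem{SnS} J. \'Sniatycki and G. Schwarz, \emph{The existence and uniqueness of solutions of Yang--Mills equations with bag boundary conditions}, Comm. Math. Phys. 159 (1994).

\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation}, Amer. J. Math. 122 (2000).

\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations I}, Springer, 1996.

\bibitem{Uh} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\end{thebibliography}

\end{document}
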